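\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Hall areas and left bracketings]
{Hall areas and left bracketings\\ in commutative dendriform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Half-shuffles bracketed along a Hall set generate the shuffle algebra freely, by a theorem of Sch\"utzenberger. We prove that the same holds for the product $a\prec b+q\,a\succ b$ if and only if $q$ is not a positive rational number. The value $q=-1$ settles the Hall area conjecture of Salvi, Diehl, Lyons, Prei\ss{} and Reizenstein: the signed areas indexed by any Hall set are free polynomial coordinates for iterated integrals. We also determine the span of the left bracketings of this product for every $q$. This proves the conjecture of Diehl, Lyons, Prei\ss{} and Reizenstein that left bracketings give a basis of the iterated areas. Finally, we find all polynomial relations between areas, and the least degree in which a given iterated integral can be written in terms of them.
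\end{abstract}

\maketitle

\section{Introduction}

Integration by parts splits the product of two iterated integrals into two halves. Sch\"utzenberger isolated the identity satisfied by these half-shuffles in his study of Hall bases \cite{Sch}; in Loday's terminology \cite{Lod} it defines commutative dendriform algebras. He obtained a structure theorem for the shuffle algebra: if each tree of a Hall set is read as an iterated half-shuffle, the resulting elements are free polynomial generators (see also \cite{MR,Reu}). Ebrahimi-Fard, Manchon and Patras \cite{EMP} returned to this circle of ideas for general dendriform algebras. They combined the two halves into pre-Lie products, and showed that the left and right bracketings of these products lead to Lyndon factorizations, to rewriting rules in free Lie algebras, and to Dynkin-type identities in the Malvenuto--Reutenauer algebra.

In the commutative case the pre-Lie products vanish. Besides the shuffle product, what remains is the difference of the two halves. On functions it is the signed area $\int f\,dg-g\,df$. Areas have advantages that half-shuffles lack: they are affine along straight segments, they are computed exactly by finite sums on polygonal paths, and their It\^o and Stratonovich versions agree \cite{DLPR}. They appear in Rocha's work on control systems \cite{Ro}. Dzhumadil'daev found the identity of degree four that they satisfy \cite{Dz}, and their linear span was described in \cite{DIM}. Answering a question of Lyons, Diehl, Lyons, Prei\ss{} and Reizenstein proved that iterated areas generate the shuffle algebra \cite{DLPR}.

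That generating set is very redundant, and two conjectures say how to remove the redundancy. The \emph{Hall area conjecture}, stated in \cite{SDLPR}, asserts that Sch\"utzenberger's theorem holds with areas in place of half-shuffles. The \emph{left bracketing conjecture}, stated in \cite{DLPR}, asserts that left bracketed areas give a linear basis of all iterated areas; it was proved for two letters in \cite{DIM,Rei}. To our knowledge both have remained open. The unitriangularity arguments usual in this subject cannot apply to them, because modulo $2$ the area is just the shuffle product.

We prove both conjectures, each as one case of a theorem on the products $a\prec b+q\,a\succ b$. Hall bracketings are free generators exactly when $q$ is not a positive rational number (Theorem~\ref{thm:hall}). Left bracketings degenerate exactly when $q$ is an integer at most $1$, and we find their span in each case (Theorem~\ref{thm:left}). We then determine the least degree of an iterated integral as a polynomial in areas (Corollary~\ref{cor:degree}), and generators for the ideal of all relations between areas (Theorem~\ref{thm:rel}). The last section turns Theorem~\ref{thm:hall} into identities valid in every commutative Rota--Baxter algebra, of any weight.

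The proofs rest on the operator which shuffles the last letter of a word back into the word. Its spectrum is classical, from the theory of the Tsetlin library and of the top-to-random shuffle \cite{Ph,DFP}. The relation between Hall sets and Lazard elimination is also classical \cite{Vi,Reu}, and elimination was used for half-shuffles in \cite{SDLPR}. The new step for the first conjecture is an identity which reduces elimination to that spectrum. For the second, it is a rigidity property of the eigenvectors.

\section{Operations on commutative dendriform algebras}

The ground field $\kk$ has characteristic zero. A \emph{commutative dendriform algebra} is a vector space with a bilinear product $\succ$ such that
\begin{equation}\label{eq:axiom}
 a\succ(b\succ c)=(a*b)\succ c,\qquad\text{where}\quad a*b:=a\succ b+b\succ a .
\end{equation}
The product $*$ is commutative and associative. We put $a\prec b:=b\succ a$. When a unit is adjoined for $*$, we set $1\succ a:=a$.

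\begin{exam}\label{ex:shuffle}
The shuffle algebra. Let $T(X)$ be the span of the words over an alphabet $X$. Let $T_n(X)$ and $T^+(X)$ be the spans of the words of length $n$ and of the nonempty words. Concatenation is denoted by a dot and the shuffle product by $*$. For words $u,v$ and a letter $x$, put
$$
 u\succ(v\cdot x):=(u*v)\cdot x .
$$
In particular $u\succ x=u\cdot x$. (This is the mirror image of the convention of \cite{EMP}.) With this product $T^+(X)$ is the free commutative dendriform algebra on $X$ \cite{Sch}. It is graded by the multidegree, which counts the occurrences of each letter. We write
$$
 I(X):=T^+(X)\big/\big(T^+(X)*T^+(X)\big),
$$
and $\equiv$ for equality in $I(X)$. The shuffle algebra is a polynomial algebra, and $I(X)$ is the graded dual of the free Lie algebra on $X$ \cite[Chapters 3 and 6]{Reu}. Hence a family of multihomogeneous elements of $T^+(X)$ generates $(T(X),*)$ freely if and only if its image is a basis of $I(X)$.
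\end{exam}

\begin{exam}\label{ex:paths}
Iterated integrals. Continuous, piecewise smooth real functions on $[0,1]$ vanishing at $0$ form a commutative dendriform algebra for $(f\succ g)(t)=\int_0^tf\,dg$. Here $*$ is the pointwise product. A path $(\gamma_x)_{x\in X}$ starting at the origin defines a morphism from $T^+(X)$ to this algebra. The values at $t=1$ of the images of the words are the iterated integrals of the path, and together they form its \emph{signature}.
\end{exam}

For $q\in\kk$ we consider the products
$$
 a*_qb:=a\prec b+q\,a\succ b,\qquad a\diamond b:=a\succ b-b\succ a=-\,a*_{-1}b .
$$
Thus $*_1$ is the shuffle product and $*_0$ is a half-shuffle. We call $\diamond$ the \emph{area}. The \emph{iterated areas} are the monomials in the letters for $\diamond$, the letters themselves included. Their span in $T^+(X)$ is denoted by $\cA(X)$.

Put $J(a,b,c):=\cyc(a\diamond b)\diamond c$, the sum running over the cyclic permutations of $a,b,c$. We need two known identities \cite{Dz,SDLPR}:
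\begin{gather}
 J(a,b,c)=\cyc(a\diamond b)\succ c=\cyc(a\diamond b)*c,\label{eq:J}\\
 (a\diamond e)\diamond(c\diamond e)=J(a,e,c)\diamond e.\label{eq:tort}
\end{gather}
The first holds because $\cyc c\succ(a\diamond b)=0$ by \eqref{eq:axiom}. From \eqref{eq:J} and \eqref{eq:axiom} we get $J(a,b,c)\diamond d=\cyc(a\diamond b)\succ(c\diamond d)$, and the choice $b=d=e$ gives \eqref{eq:tort}.

\section{Shuffling the last letter}\label{sec:B}

Every statement below can be checked one multidegree at a time, so we may take $X$ finite in this section. Let $V=T_1(X)$, and let $(x^*)_{x\in X}$ be the basis of $V^*$ dual to $X$. Let $\cT$ be the tensor algebra of $V^*$, with its product written by juxtaposition. It is the graded dual of $T(X)$, and $\langle\,,\rangle$ denotes the pairing. For $\xi\in V^*$ define $\partial_\xi$ on $T(X)$ by
$$
 \langle\partial_\xi f,\omega\rangle=\langle f,\omega\xi\rangle .
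$$
Then $\partial_\xi(u\cdot x)=\xi(x)u$ and $\partial_\xi(f\succ g)=f*\partial_\xi g$. In particular $\partial_\xi$ is a derivation of the shuffle product.

Let $\cK\subset\cT$ be the unital subalgebra generated by the homogeneous Lie polynomials of degree at least $2$, and $\cK^+$ its part of positive degree. Let $S^m\subset\cT$ be the space of symmetric tensors of degree $m$, spanned by the powers $\xi^m$. By the Poincar\'e--Birkhoff--Witt theorem, multiplication is a linear isomorphism
\begin{equation}\label{eq:PBW}
 \bigoplus_{m\ge0}\cK\otimes S^m\longrightarrow\cT .
\end{equation}
The subspace $\cK^+\cT$ is the kernel of the map to commutative polynomials. Geometrically, \eqref{eq:PBW} writes a path as a loop followed by a straight segment; compare \cite{DPR}.

For a family of scalars $c=(c_x)_{x\in X}$, define an operator on $T^+(X)$ by
$$
 B_c(u\cdot x):=c_x\,u*x .
$$
We write $B$ when all the $c_x$ equal $1$. The next lemma is essentially the result of \cite{Ph,DFP}, in the form that we need.

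\begin{lem}\label{lem:B}
Every eigenvalue of $B_c$ on the words of multidegree $\alpha$ has the form $\sum_x\beta_xc_x$, with integers $0\le\beta_x\le\alpha_x$. The transpose of $B$ acts on $\cK S^m$ as multiplication by $m$.
\end{lem}

\begin{proof}
Let $\delta_x$ be the derivation of $\cT$ with $\delta_x(\xi)=\xi(x)$ for $\xi\in V^*$. It is the transpose of shuffling with $x$, so the transpose of $B_c$ is
$$
 B_c^{\,t}(\omega)=\sum_xc_x\,\delta_x(\omega)\,x^* .
$$
The $\delta_x$ kill Lie polynomials of degree at least $2$. Hence $B_c^{\,t}$ commutes with left multiplication by $\cK$. Modulo $\cK^+\cT$, it multiplies a symmetrized monomial of multidegree $\beta$ by $\sum_x\beta_xc_x$. It is therefore triangular with respect to the degree of the first factor in \eqref{eq:PBW}, with these numbers on the diagonal. Finally $B^t(\xi^m)=m\xi^m$.
\end{proof}

\begin{lem}\label{lem:K}
The algebra $\cK$ is generated by the elements $\ad_\xi^k(\eta)$ with $\xi,\eta\in V^*$ and $k\ge1$.
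\end{lem}

\begin{proof}
Let $L'$ be the Lie algebra spanned by the homogeneous Lie polynomials of degree at least $2$. Since it is graded, it suffices to show that the given elements span $L'/[L',L']$. On this quotient the operators $\ad_\xi$ commute. Its part of degree $k+1$ is spanned by the elements $P[\xi,\eta]$, with $P=\ad_{\xi_1}\cdots\ad_{\xi_{k-1}}$. Polarizing $\ad_\xi^k(\eta)$ in $\xi$ gives, up to a nonzero factor,
$$
 E(\xi_1,\dots,\xi_k;\eta)=\sum_{i=1}^k\Big(\prod_{l\neq i}\ad_{\xi_l}\Big)[\xi_i,\eta].
$$
By the Jacobi identity,
$$
 E(\xi_1,\dots,\xi_{k-1},\xi;\eta)-E(\xi_1,\dots,\xi_{k-1},\eta;\xi)=(k+1)P[\xi,\eta].\qedhere
$$
\end{proof}

\section{Hall sets and free generators}

Let $M(X)$ be the set of planar binary trees with leaves labelled by $X$. A tree which is not a letter is written $h=(h',h'')$. Following \cite[Chapter 4]{Reu}, a \emph{Hall set} is a totally ordered subset $H\subset M(X)$ containing $X$, with two properties:
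\begin{itemize}
\item[(H1)] a tree $(h',h'')$ lies in $H$ if and only if $h',h''\in H$, $h'<h''$, and $h'$ is either a letter or of the form $(s,t)$ with $t\ge h''$;
\item[(H2)] if $h=(h',h'')\in H$, then $h<h''$.
\end{itemize}
Up to mirror symmetry this covers the classical Hall bases and the Lyndon basis. The Lie brackets of the Hall trees form a basis of the free Lie algebra. So the number of Hall trees of multidegree $\alpha$ is the dimension of the component $I(X)_\alpha$.

For a tree $h$, let $h_q$ and $h_\diamond$ be the elements of $T^+(X)$ obtained by reading each internal vertex as $*_q$ and as $\diamond$ respectively. The $h_\diamond$ with $h\in H$ are the \emph{Hall areas}. They coincide with the $h_{-1}$ up to sign.

\begin{thm}\label{thm:hall}
Let $X$ have at least two letters, let $H$ be any Hall set on $X$, and let $q\in\kk$. The family $(h_q)_{h\in H}$ generates the shuffle algebra $T(X)$ freely if and only if $q$ is not a positive rational number.

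In particular, every element of $T(X)$ is a polynomial in the Hall areas, in exactly one way.
\end{thm}

For $q=0$ this is Sch\"utzenberger's theorem. The proof is given in Section~\ref{sec:proofhall}, and it provides an algorithm for computing the polynomial. We look at two examples first.

\begin{exam}
Let $x<y$ be two letters. The trees $(x,y)$ and $((x,y),y)$ lie in $H$, and
\begin{align*}
 x\cdot y&=\tfrac12\,x*y+\tfrac12\,x\diamond y,\\
 x\cdot y\cdot y&=\tfrac16\,x*y*y+\tfrac13\,y*(x\diamond y)+\tfrac16\,(x\diamond y)\diamond y .
\end{align*}
Some restriction on $q$ is visible already in length three. For $q=\frac12$ one finds $x\succ(x*_qy)=\frac12\,x*x*y$, and so $x*_q(x*_qy)\equiv0$.
\end{exam}

\begin{exam}\label{ex:control}
Let $X$ be finite and $\kk=\mathbb R$. The signatures of paths, truncated at length $N$, form the free nilpotent Lie group of step $N$. Consider the system
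$$
 \dot z_x=\dot\gamma_x\quad(x\in X),\qquad
 \dot z_h=z_{h'}\dot z_{h''}-z_{h''}\dot z_{h'}\quad\big(h=(h',h'')\in H\big),
$$
started at the origin and restricted to trees with at most $N$ leaves. By Theorem~\ref{thm:hall}, the map from the truncated signature of $\gamma$ to $(z_h(1))_h$ is a polynomial bijection from that group onto an affine space, with polynomial inverse. For $N=2$ these are the usual coordinates given by increments and areas. Thus such coordinates exist in every step.
\end{exam}

\section{Left bracketings and Lyndon factorizations}

We now consider linear spans. For letters $y_1,\dots,y_n$ put
$$
 \ell_q(y_1,\dots,y_n):=\big(\cdots((y_1*_qy_2)*_qy_3)\cdots\big)*_qy_n .
$$
For $w\in T^+(X)$ and a letter $x$ we have
\begin{equation}\label{eq:step}
 w*_qx=w*x+(q-1)\,w\cdot x=(B+q-1)(w\cdot x).
\end{equation}
So each new letter is inserted in all possible positions, with weight $q$ when it lands at the end. For $\sigma\in S_n$, let $F_\sigma$ be the set of $l<n$ such that $\sigma_l<\sigma_i$ for all $i>l$. These are the cut points of the mirror Lyndon factorization used in \cite[Section 5]{EMP}. Then
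\begin{equation}\label{eq:records}
 \ell_q(1,\dots,n)=\sum_{\sigma\in S_n}q^{|F_\sigma|}\,\sigma_1\cdots\sigma_n .
\end{equation}
Indeed, a letter $i\ge2$ was inserted at the end exactly when it is smaller than all the letters to its right.

For $j\ge2$ put
$$
 N_j:=\{f\in T^+(X):\ \partial_\xi^jf=0\ \text{ for all }\xi\in V^*\}.
$$
This space contains all words of length less than $j$. In length $n\ge j$ it is the kernel of symmetrization in the last $j$ letters. In the setting of Example~\ref{ex:paths}, it consists of the iterated integrals which are polynomials of degree less than $j$ in the length of a straight segment appended to the path.

\begin{thm}\label{thm:left}
Let $n\ge2$.
\begin{enumerate}
\item If $q\notin\{1,0,-1,\dots,1-n\}$, the left bracketings $\ell_q(y_1,\dots,y_n)$ form a basis of $T_n(X)$.
\item If $q=1-j$ with an integer $j\ge2$, they span $N_j\cap T_n(X)$.
\item Order $X$ totally. The letters, together with the left bracketed areas
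$$
 \big(\cdots((y_1\diamond y_2)\diamond y_3)\cdots\big)\diamond y_m,\qquad m\ge2,\quad y_1<y_2,
$$
form a basis of $\cA(X)$.
\end{enumerate}
\end{thm}

Part (3) is the left bracketing conjecture. The two values of $q$ not covered are elementary: $\ell_1(y_1,\dots,y_n)=y_1*\cdots*y_n$ and $\ell_0(y_1,\dots,y_n)=(y_2*\cdots*y_n)\cdot y_1$. The proof is postponed to Section~\ref{sec:proofleft}. It also recovers the equality $\cA(X)=N_2$ of \cite{DIM}.

\begin{exam}
View \eqref{eq:records} as an element of the group algebra $\kk[S_n]$, which is the part of degree $n$ of the Malvenuto--Reutenauer algebra. For instance, for $n=3$ it is
$$
 321+231+q\,(213+312+132)+q^2\,123 .
$$
The multilinear part of Theorem~\ref{thm:left} gives its rank in the regular representation, for all $q$:
$$
 \operatorname{rank}\sum_{\sigma\in S_n}q^{|F_\sigma|}\sigma=
 \begin{cases}
 1&\text{if }q=1,\\
 n&\text{if }q=0,\\
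 n!\,(1-1/j!)&\text{if }q=1-j,\ 2\le j\le n,\\
 n!&\text{otherwise.}
 \end{cases}
$$
\end{exam}

The values $q=-2,-3,\dots$ also carry information about areas.

\begin{cor}\label{cor:degree}
Let $k\ge1$. An element $f\in T^+(X)$ is a shuffle polynomial of degree at most $k$ in iterated areas if and only if $f\in N_{k+1}$.
\end{cor}

\begin{proof}
Let $\cA_k$ be the span of the shuffle products of at least one and at most $k$ elements of $\cA(X)$. Since $\cA(X)=N_2$, the Leibniz rule gives $\cA_k\subset N_{k+1}$.

For the converse, write $a^m$ for shuffle powers. By \eqref{eq:axiom} we have $a^m=m\,a^{m-1}\succ a$, and therefore
\begin{equation}\label{eq:power}
 (m+1)\,a^m\succ p=a^m*p+m\,a^{m-1}\succ(a\diamond p),\qquad m\ge1 .
\end{equation}
By induction on $m$, we get $a^m\succ p\in\cA_{m+1}$ for $a,p\in\cA(X)$ and $m\ge0$. The space $\cA_k$ is spanned by the powers $a^m$ with $a\in\cA(X)$ and $1\le m\le k$. For a letter $x$, formula \eqref{eq:step} reads
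$$
 a^m*_{-k}x=a^m*x-(k+1)\,a^m\succ x .
$$
If $m<k$, both terms lie in $\cA_k$. If $m=k$, the right-hand side equals $-k\,a^{k-1}\succ(a\diamond x)\in\cA_k$ by \eqref{eq:power}. So $\cA_k$ contains all left bracketings for $q=-k$, and these span $N_{k+1}$ by Theorem~\ref{thm:left}.
\end{proof}

\section{Proof of Theorem~\ref{thm:hall}}\label{sec:proofhall}

Assume first that $q$ is not a positive rational number. We show how to eliminate one letter $e$, and then apply this repeatedly.

\begin{lem}\label{lem:elim}
Over any alphabet containing $e$, a word of length at least $2$ in which $e$ occurs is congruent to a linear combination of elements $u\succ(x*_qe)$ of the same multidegree. Here $u$ is a possibly empty word and $x\ne e$ is a letter.
\end{lem}

\begin{proof}
Consider a word $u\cdot e\cdot v$ with $v$ nonempty. In every other term of the shuffle product $(u\cdot e)*v$, the displayed letter $e$ is followed by fewer letters. By induction on the length of $v$, it is thus enough to treat words $w\cdot e$, with $w$ nonempty.

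Put $c_e=-1$ and $c_x=q$ for $x\neq e$, and let $\Phi=\mathrm{Id}-B_c$. For every word $u$ and every letter $x$,
\begin{equation}\label{eq:key}
 \Phi(u\cdot x)\cdot e=e*(u\cdot x)-u\succ\big(e\succ x+c_x\,x\succ e\big).
\end{equation}
This follows from the three equalities
$$
 e*(u\cdot x)=u\cdot x\cdot e+(u*e)\cdot x,\quad
 u\succ(e\succ x)=(u*e)\cdot x,\quad
 u\succ(x\succ e)=(u*x)\cdot e .
$$
The last parenthesis in \eqref{eq:key} equals $x*_qe$ if $x\ne e$, and it vanishes if $x=e$. Hence the lemma holds for all elements $\Phi(f)\cdot e$.

By Lemma~\ref{lem:B}, every eigenvalue of $\Phi$ has the form $1+r-qs$ with integers $r,s\ge0$. None of these numbers is zero, by the assumption on $q$. So $\Phi$ is invertible in each multidegree, and $w\cdot e=\Phi(\Phi^{-1}w)\cdot e$.
\end{proof}

Fix $e\in X$, and introduce the alphabet
$$
 Y:=\{x^{(k)}:\ x\in X\setminus\{e\},\ k\ge0\}.
$$
Let $\iota:T^+(Y)\to T^+(X)$ be the dendriform morphism defined by
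$$
 \iota(x^{(0)})=x,\qquad \iota(x^{(k+1)})=\iota(x^{(k)})*_qe .
$$
It maps shuffle products to shuffle products. It is homogeneous if $x^{(k)}$ is given the multidegree of the word $x\cdot e\cdots e$ with $k$ letters $e$.

\begin{prop}\label{prop:elim}
Every nonempty word over $X$ other than $e$ is congruent to an element of $\iota(T^+(Y))$.
\end{prop}

\begin{proof}
Extend $\iota$ to the alphabet $Y\cup\{e\}$ by $\iota(e)=e$. We prove the claim for $\iota(w)$, where $w\ne e$ is any nonempty word over this alphabet, by induction on the number of letters $e$ in $w$. If there is none, there is nothing to prove. Otherwise Lemma~\ref{lem:elim} makes $w$ congruent to a combination of elements $u\succ(x^{(k)}*_qe)$. We have
$$
 \iota\big(u\succ(x^{(k)}*_qe)\big)=\iota\big(u\cdot x^{(k+1)}\big),
$$
and the word $u\cdot x^{(k+1)}$ has one letter $e$ fewer than $w$.
\end{proof}

We use the same symbol $\iota$ for the morphism of magmas $M(Y)\to M(X)$ which sends $x^{(k)}$ to the tree $(\cdots((x,e),e),\dots,e)$ with $k$ leaves $e$. Thus $\iota(h_q)=(\iota h)_q$. The following fact is standard \cite[Chapter 4]{Reu}.

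\begin{lem}\label{lem:hallset}
The map $\iota:M(Y)\to M(X)$ is injective. If $H$ is a Hall set on $X$ and $e$ is the greatest letter, then $H':=\iota^{-1}(H)$, with the induced order, is a Hall set on $Y$.
\end{lem}

\begin{proof}
The letter $e$ is not in the image of $\iota$. So a tree in the image comes from a letter of $Y$ exactly when it is a letter or has right factor $e$. Injectivity follows by induction on the number of leaves.

By (H2), $e$ is the greatest element of $H$. Then (H1) shows, by induction on $k$, that $\iota(x^{(k)})\in H$. Hence $Y\subset H'$. Properties (H1) and (H2) pass to $H'$, with one point to check. If $h'\in Y$, the last condition of (H1) must hold automatically for $(\iota h',\iota h'')$. It does, because $\iota h'$ is a letter or has right factor $e\ge\iota h''$.
\end{proof}

We now prove that the $h_q$ with $h\in H$ span $I(X)_\alpha$, for all alphabets and all Hall sets at once, by induction on the length $|\alpha|$. Length $1$ is clear. Let $|\alpha|\ge2$. Restricting $H$ to the trees on the letters occurring in $\alpha$, we may assume that these letters make up $X$. Let $e$ be the greatest one.

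By Proposition~\ref{prop:elim}, $I(X)_\alpha$ is spanned by images of words over $Y$. These words have length $|\alpha|-\alpha_e<|\alpha|$. By induction they are congruent to combinations of the $h_q$ with $h\in H'$, and $\iota(h_q)=(\iota h)_q$ with $\iota h\in H$. This proves that the Hall bracketings span $I(X)_\alpha$. Their number is $\dim I(X)_\alpha$, so they form a basis. By Example~\ref{ex:shuffle} they generate $T(X)$ freely.

\medskip

Conversely, let $q=r/s$ with $r,s$ coprime positive integers. Choose two letters $x<e$, and let $\alpha$ be the multidegree with $s$ letters $x$ and $r$ letters $e$. We construct a nonzero linear form on $I(X)_\alpha$ which kills all Hall bracketings. It is a residue of a familiar character of the shuffle algebra, one of the basic symmetral moulds of \cite{Ec}.

Give the letters the weights $\nu(x)=q$ and $\nu(e)=-1$, and extend $\nu$ additively to words. Call a multidegree $\beta\le\alpha$ \emph{proper} if it differs from $0$ and from $\alpha$. Then $\nu(\alpha)=0$, while coprimality gives $\nu(\beta)\ne0$ for proper $\beta$. Put $\chi(1)=1$ and, for a word $u$ and a letter $y$,
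\begin{align*}
 \chi(u\cdot y)&:=\chi(u)\,\nu(y)/\nu(u\cdot y)&&\text{if $u\cdot y$ has proper multidegree},\\
 \varphi(u\cdot y)&:=\chi(u)\,\nu(y)&&\text{if $u\cdot y$ has multidegree $\alpha$}.
\end{align*}
The linear form $\varphi$ is nonzero on every word of multidegree $\alpha$.

Let $f,g$ be nonempty words whose total multidegree is proper. Then
$$
 \chi(f\succ g)=\chi(f)\chi(g)\,\frac{\nu(g)}{\nu(f)+\nu(g)},\qquad \chi(f*g)=\chi(f)\chi(g).
$$
Indeed, if $g=g'\cdot y$, the first formula follows from the second one for $f$ and $g'$. The second follows from the first by adding the two halves. So both hold by induction on the total length. When the total multidegree is $\alpha$, the same computation gives $\varphi(f\succ g)=\chi(f)\chi(g)\nu(g)$. In that case
$$
 \varphi(f*g)=0,\qquad \varphi(f*_qg)=\chi(f)\chi(g)\big(\nu(f)+q\,\nu(g)\big).
$$
Thus $\varphi$ descends to $I(X)_\alpha$. Moreover, for a tree $h$ of multidegree $\alpha$, the number $\varphi(h_q)$ is a product in which each subtree $(t',t'')$ contributes a factor $\nu(t')+q\,\nu(t'')$. Every Hall tree of multidegree $\alpha$ has a subtree with two leaves, and by (H1) this subtree is $(x,e)$. Its factor is $q-q=0$. So the Hall bracketings do not span $I(X)_\alpha$, and the proof is complete.\qed

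\section{Proof of Theorem~\ref{thm:left}}\label{sec:proofleft}

We may assume that $X$ is finite. The main point is the following property of the eigenvectors of $B$.

\begin{prop}\label{prop:rigid}
Let $n>j\ge2$ and $f\in T_n(X)$. Suppose that $Bf=jf$ and that
\begin{equation}\label{eq:hyp}
 \langle f,\omega\,\zeta^j\eta\rangle=0\qquad\text{for all }\omega\in\cT\text{ and }\zeta,\eta\in V^*.
\end{equation}
Then $f=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:B}, $f$ vanishes on $\cK S^m$ for all $m\neq j$. We must show that it vanishes on $\cK S^j$. Let $\mathrm{sym}$ denote the projection of homogeneous tensors onto symmetric tensors.

We first claim that, for $\kappa\in\cK$,
\begin{equation}\label{eq:first}
 \langle f,\kappa\,\zeta^m\eta\rangle=0\quad\text{if }m\ne j-1,\qquad
 \langle f,\kappa\,\zeta^{j-1}\eta\rangle=\langle f,\kappa\,\mathrm{sym}(\zeta^{j-1}\eta)\rangle .
\end{equation}
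For $m\ge j$ this is \eqref{eq:hyp}. Let $m<j$. The difference $\zeta^m\eta-\mathrm{sym}(\zeta^m\eta)$ lies in $\cK^+\cT$ and has degree $m+1$. So it lies in $\sum_{i\le m}\cK S^i$, and its product with $\kappa$ is killed by $f$. The remaining term $\kappa\,\mathrm{sym}(\zeta^m\eta)$ lies in $\cK S^{m+1}$, and is killed unless $m+1=j$. This proves \eqref{eq:first}.

Next consider, in the completion of $\cT$, the signature of a triangle:
$$
 \Delta(\xi,\zeta):=\exp(\xi)\exp(\zeta-\xi)\exp(-\zeta).
$$
It is the exponential of a Lie series without linear term, so its homogeneous components lie in $\cK$. By \eqref{eq:first},
\begin{equation}\label{eq:triangle}
 \big\langle f,\kappa\exp(\xi)\exp(\zeta-\xi)\,\eta\big\rangle
 =\big\langle f,\kappa\,\Delta(\xi,\zeta)\exp(\zeta)\,\eta\big\rangle
 =\frac{\langle f,\kappa\,\Delta(\xi,\zeta)\,\zeta^{j-1}\eta\rangle}{(j-1)!}.
\end{equation}
These are polynomial functions of $\xi$ and $\zeta$. By \eqref{eq:hyp}, only the powers $(\zeta-\xi)^m$ with $m<j$ contribute on the left. So \eqref{eq:triangle} has degree less than $j$ in $\zeta$. On the other hand, the part of $\Delta(\xi,\zeta)$ which is linear in $\zeta$ is
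$$
 \int_0^1\exp(t\xi)\,\zeta\,\exp(-t\xi)\,dt-\zeta=\sum_{k\ge1}\frac{\ad_\xi^k(\zeta)}{(k+1)!}.
$$
Taking the terms of degree $j$ in $\zeta$ and degree $k$ in $\xi$ in \eqref{eq:triangle}, we obtain
\begin{equation}\label{eq:second}
 \big\langle f,\kappa\,\ad_\xi^k(\zeta)\,\zeta^{j-1}\eta\big\rangle=0\qquad(k\ge1).
\end{equation}

Now fix $\kappa$, $\xi$ and $k$, and define a multilinear form, symmetric in its last $j$ arguments, by
$$
 b(\eta;\zeta_1,\dots,\zeta_j):=\big\langle f,\kappa\,\ad_\xi^k(\eta)\,\mathrm{sym}(\zeta_1\cdots\zeta_j)\big\rangle .
$$
By \eqref{eq:first} and \eqref{eq:second}, $b(\zeta;\zeta,\dots,\zeta,\eta)=0$ for all $\zeta$ and $\eta$. In particular $b(\zeta;\zeta,\dots,\zeta)=0$. Differentiating this last equation in the direction $\eta$ gives
$$
 b(\eta;\zeta,\dots,\zeta)=-j\,b(\zeta;\zeta,\dots,\zeta,\eta)=0 .
$$
Thus $f$ vanishes on all elements $\kappa\,\ad_\xi^k(\eta)\,\zeta^j$. By Lemma~\ref{lem:K} these span $\cK^+S^j$. Since $n>j$, the form $f$ also vanishes on $S^j$. Hence $f=0$.
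\end{proof}

Let $P_n$ be the span of the left bracketings of length $n$. By \eqref{eq:step},
$$
 P_1=V,\qquad P_n=(B+q-1)(P_{n-1}\cdot V).
$$
By Lemma~\ref{lem:B}, the eigenvalues of $B$ on $T_m(X)$ lie in $\{0,\dots,m\}$. This proves part (1).

Now let $q=1-j$ with $j\ge2$, and put $N_{j,n}=N_j\cap T_n(X)$. For $n<j$ we have $P_n=T_n(X)=N_{j,n}$ by part (1). For $n=j$, the space $P_j$ is the image of $B-j$ on $T_j(X)$. This is the annihilator of the kernel of $B^t-j$, and that kernel is $S^j$ by Lemma~\ref{lem:B}. Hence $P_j=N_{j,j}$.

Let $n>j$. For $w\in N_j$ and a letter $x$, the Leibniz rule gives
$$
 \partial_\xi^j\,(w*x-j\,w\cdot x)=j\,\xi(x)\,\partial_\xi^{j-1}w-j\,\xi(x)\,\partial_\xi^{j-1}w=0 .
$$
We therefore have a linear map
\begin{equation}\label{eq:bij}
 B-j:\ N_{j,n-1}\cdot V\longrightarrow N_{j,n}.
\end{equation}
Its source consists of the $f\in T_n(X)$ satisfying \eqref{eq:hyp}, so it is injective by Proposition~\ref{prop:rigid}. Since $N_{j,m}=T_{m-j}(X)\cdot N_{j,j}$ for $m\ge j$, its source and target have the same dimension. So \eqref{eq:bij} is bijective, and part (2) follows by induction on $n$.

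Finally take $j=2$. The elements $y_1\diamond y_2$ with $y_1<y_2$ form a basis of $N_{2,2}$. By the bijectivity of \eqref{eq:bij}, the family in part (3) is a basis of $N_2$. In particular $N_2\subset\cA(X)$. Conversely $N_2$ is closed under areas, because
$$
 \partial_\xi^2(a\diamond b)=\partial_\xi\big(a*\partial_\xi b-b*\partial_\xi a\big)=a*\partial_\xi^2b-b*\partial_\xi^2a .
$$
Hence $\cA(X)=N_2$, which completes the proof.\qed

\section{Polynomial relations between areas}

Theorem~\ref{thm:left} gives a basis of $\cA(X)$, and Theorem~\ref{thm:hall} selects algebraically independent elements in it. It remains to describe the polynomial relations which link all the areas. Identity \eqref{eq:J} is one of them, and it implies all the others.

\begin{thm}\label{thm:rel}
The kernel of the algebra morphism $\operatorname{Sym}(\cA(X))\to(T(X),*)$ is generated by the elements
\begin{equation}\label{eq:quadrics}
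 J(a,b,c)-(a\diamond b)\,c-(b\diamond c)\,a-(c\diamond a)\,b,\qquad a,b,c\in\cA(X),
\end{equation}
where juxtaposition is the product of the symmetric algebra.
\end{thm}

Let $\cJ(X)\subset\cA(X)$ be the linear span of the $J(a,b,c)$ with $a,b,c\in\cA(X)$, and put $Q(X)=\cA(X)/\cJ(X)$. By \eqref{eq:J} there is a natural map $Q(X)\to I(X)$. It is onto by Theorem~\ref{thm:hall}.

\begin{lem}\label{lem:Q}
The map $Q(X)\to I(X)$ is an isomorphism.
\end{lem}

\begin{proof}
We use induction on the length $d$, for all alphabets at once. The cases $d=1,2$ are clear, so let $d\ge3$. In characteristic zero it suffices to treat the multilinear part. Let $W$ be the kernel there; it is an $S_d$-module. We show that $W$ has no nonzero vector fixed by a transposition, and that it does not contain the sign representation. The first property forces every transposition to act by $-1$, so the two together give $W=0$.

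The vectors of $W$ fixed by a transposition correspond to the kernel in the multidegree $\alpha$ of the word $x_1\cdots x_{d-2}\cdot e\cdot e$. Use the notation of Section~\ref{sec:proofhall} with $q=-1$. Call an iterated area \emph{prepared} if it is, up to sign, the image under $\iota$ of an iterated area over $Y$. This means that $e$ occurs only in blocks $(\cdots(x\diamond e)\cdots)\diamond e$, with $x\neq e$ a letter. By Proposition~\ref{prop:elim}, Theorem~\ref{thm:hall} and the induction hypothesis, every iterated area of length $d-1$ is a combination of prepared ones modulo $\cJ$, over any alphabet containing $e$.

We claim that the same holds in multidegree $\alpha$. A nonzero iterated area of that multidegree contains, up to sign, a factor $x_i\diamond e$ or a factor $x_i\diamond x_l$. Regard this factor as a new letter $y$, rewrite the resulting area of length $d-1$ in prepared form, and substitute back. Substitution preserves $\cJ$.
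\begin{itemize}
\item If $y=x_i\diamond e$, the terms obtained are prepared.
\item If $y=x_i\diamond x_l$, each term either contains a factor $x_m\diamond e$, or contains $((x_i\diamond x_l)\diamond e)\diamond e$. By \eqref{eq:tort}, the latter expression is a combination of areas containing $x_i\diamond e$ or $x_l\diamond e$. In both cases we are reduced to the first item.
\end{itemize}
This proves the claim.

The prepared areas of multidegree $\alpha$ come from areas over $Y$ of length $d-2$. Take a Hall set $H$ on $\{x_1,\dots,x_{d-2},e\}$ with greatest letter $e$. By induction, $Q(Y)$ is spanned in length $d-2$ by the Hall areas of $H'$. Therefore $Q(X)_\alpha$ is spanned by Hall areas of $H$. These are linearly independent in $I(X)$ by Theorem~\ref{thm:hall}. So the kernel vanishes in multidegree $\alpha$.

It remains to exclude the sign representation. It occurs once in the multilinear part of $T_d(X)$, so it is enough to find it in $\cJ(X)$. Let $\varepsilon$ be the linear form which sends $x_{\sigma_1}\cdots x_{\sigma_n}$ to the sign of $\sigma$, for any $n$. Put $p=d-2$, $a=x_{p+1}$ and $b=x_{p+2}$. Since $\cA(X)=N_2$, there is a multilinear $m\in\cA(X)$ in $x_1,\dots,x_p$ with $\varepsilon(m)=1$. By \eqref{eq:J},
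$$
 J(m,a,b)=(m\diamond a)\succ b-(m\diamond b)\succ a+(a\diamond b)\succ m .
$$
The value of $\varepsilon$ on each term depends on $m$ only through $\varepsilon(m)$. So we may compute it with the word $x_1\cdots x_p$ in place of $m$. Counting inversions, we find
$$
 \varepsilon\big(J(m,a,b)\big)=2\Big(1-\sum_{i=1}^p(-1)^i\Big)+2\sum_{1\le l\le i\le p}(-1)^{i+l}.
$$
The first parenthesis is $1$ or $2$, and the last sum is $\lceil p/2\rceil$. Hence $\varepsilon$ is nonzero on the multilinear part of $\cJ(X)$, which therefore contains the sign representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let $C$ be the quotient of $\operatorname{Sym}(\cA(X))$ by the ideal generated by \eqref{eq:quadrics}. It is a connected graded algebra, and it maps to $T(X)$ by \eqref{eq:J}. Its space of indecomposables is $Q(X)$. By Lemma~\ref{lem:Q} and Theorem~\ref{thm:hall}, the Hall areas span $Q(X)$, so they generate $C$. Their images generate $T(X)$ freely. Hence $C\to T(X)$ is an isomorphism.
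\end{proof}

\section{Rota--Baxter algebras and areas}

Let $A$ be a commutative algebra with a Rota--Baxter operator $R$ of weight $\theta\in\kk$, that is,
$$
 R(a)R(b)=R\big(R(a)b+aR(b)+\theta ab\big).
$$
For $\theta\neq0$ the dendriform structures on $A$ considered in \cite[Section 7]{EMP} need not be commutative. Nevertheless, Theorem~\ref{thm:hall} applies to the product
$$
 a\diamond_Rb:=R(a)b-aR(b),
$$
and the resulting polynomials do not depend on the weight.

Fix a Hall set $H$ and elements $a_x\in A$ for $x\in X$. For $h\in H$, let $a_h$ be obtained by reading each internal vertex of $h$ as $\diamond_R$. For a word $w$, let $\Pi_w$ be the unique polynomial with $w=\Pi_w\big((h_\diamond)_{h\in H}\big)$. It has rational coefficients.

\begin{cor}\label{cor:RB}
For every word $w=y_1\cdots y_n$ with $n\ge1$,
$$
 \sum_{\substack{i_1+\cdots+i_r=n\\ i_1,\dots,i_r>0}}\frac{\theta^{\,n-r}}{i_1!\cdots i_r!}\;
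 R\Big(\cdots R\big(R(b_1)\,b_2\big)\cdots b_r\Big)
 =\Pi_w\big((R(a_h))_{h\in H}\big).
$$
Here the sequence $a_{y_1},\dots,a_{y_n}$ is cut into consecutive blocks of lengths $i_1,\dots,i_r$, and $b_l$ is the product of the $l$-th block.
\end{cor}

\begin{proof}
On the polynomial algebra $A[s]$ define
$$
 \cR(f)(s):=R\Big(\int_0^1f\Big)+\theta\int_0^sf .
$$
The polynomials $\cR(f)\cR(g)$ and $\cR(\cR(f)g+f\cR(g))$ have the same derivative in $s$. They agree at $s=0$ by the Rota--Baxter relation. So $\cR$ has weight zero, and $f\succ g:=\cR(f)g$ is a commutative dendriform product on $A[s]$. For constants $a,b\in A$ we have $a\diamond b=a\diamond_Rb$, since the two terms $\theta s\,ab$ cancel.

Let $Z:T^+(X)\to A[s]$ be the dendriform morphism $x\mapsto a_x$, followed by $\cR$. It sends shuffle products to products, and $Z(h_\diamond)(0)=R(a_h)$. Hence $Z(w)(0)$ is the right-hand side of the asserted identity.

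With the convention $Z(1)=1$, the derivative of $Z(u\cdot y)$ is $\theta Z(u)a_y$, and its value at $0$ is $R\big(\int_0^1Z(u)a_y\big)$. Taylor's formula then gives
$$
 Z(y_1\cdots y_n)(0)=\sum_{i=1}^n\frac{\theta^{\,i-1}}{i!}\,
 R\big(Z(y_1\cdots y_{n-i})(0)\;a_{y_{n-i+1}}\cdots a_{y_n}\big).
$$
Iterating this recursion yields the left-hand side.
\end{proof}

The left-hand side is Hoffman's exponential \cite{Ho}. For $\theta=0$ it is the iterated integral itself, and we recover Example~\ref{ex:control}.

For $\theta=1$, let $A$ be the algebra of real sequences, with $R(a)(t)=\sum_{t'<t}a(t')$. The left-hand side is then the signature of the polygonal path with increments $a_x(t)$, and the sequences $z_h=R(a_h)$ satisfy
$$
 z_h(t+1)=z_h(t)+z_{h'}(t)\,z_{h''}(t+1)-z_{h''}(t)\,z_{h'}(t+1).
$$
That this recursion computes the areas of a polygonal path exactly was observed in \cite{DLPR}. Theorem~\ref{thm:hall} shows that it suffices to run it over a Hall set. The truncated signature can thus be updated with one stored number for each dimension of the free nilpotent Lie algebra, and at most two multiplications per stored number and per step. The polynomials $\Pi_w$ are applied only once, at the end.

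\end{document}
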